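\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal logarithmic terms in upper tail estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inequalities of Kim--Vu type control the upper tail of a non-negative polynomial of independent random variables through its expected partial derivatives. Schudy and Sviridenko proved a version that is optimal up to logarithmic factors in the exponent, and Warnke recovered one logarithmic factor under additional assumptions. In this paper we close the gap. For every fixed degree, all values of the derivative bounds and all deviations, we determine the largest possible upper tail probability up to constant factors in the exponent. The extremal examples are iterated products of Poisson variables, and the missing factor need not be a power of a single logarithm.

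As an illustration, we extend Warnke's inequality for random induced subhypergraphs to all deviations, and we free it from any reference to the number of vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}
Counting problems in probabilistic combinatorics typically lead to a sum~$X$ of non-negative terms, each depending on at most~$k$ of many independent random variables. One variable can have a large effect on such a sum, so that Lipschitz-type inequalities perform poorly. Kim and Vu~\cite{KV,Vu} showed that it is enough to control average effects, and Janson and Ruci\'nski~\cite{DL} reached similar conclusions with their deletion method. The input of both approaches is a list of numbers $\mu_0,\ldots,\mu_k$, where~$\mu_j$ bounds the expected contribution of the terms that involve~$j$ given variables. It is natural to ask how large the \emph{upper tail} $\Pr(X\ge \E X+t)$ can be, given these numbers.

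For multilinear polynomials of Bernoulli variables, Schudy and Sviridenko~\cite[Theorem~1.2]{SS} proved
\begin{equation}\label{eq:SS}
\Pr(X\ge \E X+t)\le e^2\exp\Bigl(-c\min_{1\le j\le k}\min\Bigl\{\frac{t^2}{\mu_0\mu_j},\;\Bigl(\frac{t}{\mu_j}\Bigr)^{1/j}\Bigr\}\Bigr),
\end{equation}
with $c=c(k)>0$. Their examples~\cite[Theorem~1.3]{SS} show that the exponent is optimal up to a factor that is logarithmic in the ratios $\mu_i/\mu_j$ and $t/\mu_j$. For $k=1$ the correct logarithm is the one in Bennett's inequality~\cite{Bennett}. For higher degrees, Warnke~\cite{W} found a way of gaining a logarithm within the Kim--Vu/Janson--Ruci\'nski framework. His main result concerns the number $X=e(\cH_p)$ of edges that a $k$-uniform hypergraph~$\cH$ induces on a $p$-random vertex subset. Write $\Delta_q(\cH)$ for the largest number of edges containing~$q$ given vertices, and $\mu=\E X$. If $1\le q<k$, $v(\cH)\le N$, $e(\cH)\ge\gamma N^q$ and $\Delta_q(\cH)\le D$, then by~\cite[Theorem~1]{W} we have
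\begin{equation}\label{eq:W}
\Pr(X\ge(1+\eps)\mu)\le\exp\Bigl(-c(\eps,k,\gamma,D)\min\bigl\{\mu,\;\mu^{1/q}\log(e/p)\bigr\}\Bigr).
\end{equation}
This builds on the case $q=2$ from~\cite{AP} and closes a gap left in~\cite{UTAP}. The more general inequalities behind~\eqref{eq:W} have hypotheses that involve the number of variables.

For particular random variables much more is known. The missing logarithm for clique counts was found in~\cite{Ch,DK}, and sharp constants are available for arithmetic progressions and many subgraph counts~\cite{HMS,HMS2,CHMS}. These results use the structure of the objects being counted. Among general inequalities, Bonnet and Gusakova~\cite{BG} obtained an exponent of order $t^{1/k}\log t$ for a class of Poisson $U$-statistics, and Dai and Wang~\cite{DW} recently gave bounds for sparse polynomials in terms of tensor norms, with exponents that are powers of~$t$.

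In this paper we determine the optimal exponent in~\eqref{eq:SS} for \emph{all} values of $\mu_0,\ldots,\mu_k$ and~$t$. The same argument can exploit a bound on~$\Delta_q$, and it then gives dimension-free inequalities that contain~\eqref{eq:W}.

\subsection{Flavour of the results}\label{sec:results}
Fix integers $1\le q\le k$ and positive numbers $\mu_0,\ldots,\mu_q$. Let $(\xi_x)_{x\in V}$ be finitely many independent random variables, each taking finitely many values, and write $\xi_S=(\xi_x)_{x\in S}$. Let~$\cH$ be a family of non-empty subsets of~$V$ of size at most~$k$, and let $X=\sum_{f\in\cH}Y_f$, where $Y_f\ge0$ is a function of~$\xi_f$. We denote by~$\fX$ the class of all such~$X$ which satisfy, for every $S\subseteq V$ and every outcome,
\begin{equation}\label{eq:class}
\E\Bigl(\sum_{f\supseteq S}Y_f\;\Big|\;\xi_S\Bigr)\le\mu_{|S|}\quad\text{if }|S|<q,
\qquad\qquad
\sum_{f\supseteq S}Y_f\le\mu_q\quad\text{if }|S|=q.
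\end{equation}
In particular $\E X\le\mu_0$. For $q=k$ and Bernoulli polynomials, these are the assumptions of~\eqref{eq:SS}. For $X=e(\cH_p)$, the last condition says that $\Delta_q(\cH)\le\mu_q$. Given $t>0$, we set $\varphi(x)=(1+x)\log(1+x)-x$ and
\[
\nu=\max_{1\le j\le q}\mu_j,\qquad\qquad \Psi_0=\frac{\varphi(t/\mu_0)\mu_0}{\min\{\nu,t\}}.
\]
Unless stated otherwise, $c,C>0$ denote constants that depend only on~$k$ and may change from line to line.

Our first inequality is the easiest to apply. It has no hypothesis other than~\eqref{eq:class}.
\begin{theorem}[Upper tail inequality with a logarithmic term]\label{thm:easy}
Let $X\in\fX$ and $t>0$, and set $\lambda_j=(t/\mu_j)^{1/j}$. Then
\begin{equation}\label{eq:easy}
\Pr(X\ge\E X+t)\le\exp\Bigl(-c\min\Bigl\{\Psi_0,\;\min_{1\le i<j\le q}\lambda_j\log\bigl(e+\lambda_i/\lambda_j\bigr)\Bigr\}\Bigr).
\end{equation}
\end{theorem}
\noindent
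For $q=1$ the inner minimum is omitted. Each part of the following consequence implies~\eqref{eq:W}.
\begin{corollary}[Counting edges of random induced subhypergraphs]\label{cor:hyp}
Let~$\cH$ be a non-empty $k$-uniform hypergraph with $\Delta_q(\cH)\le D$, where $1\le q\le k$. Let $p\in(0,1]$, $X=e(\cH_p)$ and $\mu=\E X$.
\begin{enumerate}
\item[(a)] If $\pi\in(0,1]$ satisfies $\Delta_j(\cH)p^{k-j}\le D\pi\max\{\mu^{1-j/q},1\}$ for $1\le j<q$, then for $\eps>0$ we have
\[
\Pr(X\ge(1+\eps)\mu)\le\exp\Bigl(-c(\eps,k,D)\min\bigl\{\mu,\;\mu^{1/q}\log(e/\pi)\bigr\}\Bigr).
\]
\item[(b)] If $q<k$, $v(\cH)\le N$ and $e(\cH)\ge\gamma N^q$, then for all $t>0$ we have
\[
\Pr(X\ge\mu+t)\le\exp\Bigl(-c(k,\gamma,D)\min\Bigl\{\frac{\varphi(t/\mu)\mu}{1+N^{q-1}p^{k-1}},\;t^{1/q}\log(e/p)\Bigr\}\Bigr).
\]
\end{enumerate}
\end{corollary}
\noindent
The counterpart of~(a) in~\cite[Section~5.1]{W} also requires $\pi\le v(\cH)^{-\Omega(1)}$ or $\mu^{1/q}=\Omega(\log v(\cH))$. For $q=2$, a bound of form~(b) appears in~\cite{AP} under restrictions on $(p,t)$.

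\subsubsection{The optimal logarithmic terms in closed form}
One logarithm is not always the full truth: each factor~$r$ in the deviation $\mu_jr^j$ that~\eqref{eq:SS} allows at probability~$e^{-r}$ comes with a logarithm of its own. For $r\ge1$ and $0\le i<j\le q$, define
\[
L_{j,i}=\log\Bigl(e+\max_{i\le h<j}\frac{\mu_jr^{j-h}}{\mu_h}\Bigr),
\qquad
T(r)=\max\Bigl\{\sqrt{r\mu_0\nu},\;\max_{1\le j\le q}\frac{\mu_jr^j}{L_{j,0}\cdots L_{j,j-1}}\Bigr\}.
\]
\begin{theorem}[Optimal upper tail inequality: closed form]\label{thm:closed}
There are $A,C>0$, depending only on~$k$, such that the following holds. If $r\ge1$ and $\mu_j\le\exp(r^{1/q})\mu_h$ for all $0\le h<j\le q$, then
\[
e^{-Cr}\le\sup_{X\in\fX}\Pr\bigl(X\ge\E X+A\,T(r)\bigr)\le e^{-r}.
\]
\end{theorem}
\noindent
The original parameters of Kim and Vu are non-increasing in~$j$, and then the hypothesis holds for every $r\ge1$. If all ratios $\mu_j/\mu_h$ are at most~$N$, then it holds for $r\ge\max\{1,(\log N)^q\}$.
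\begin{example}
Let $k=q=2$, $\mu_0=\mu_2=1$ and $\mu_1=\sqrt t$, where~$t$ is large. Both~\eqref{eq:SS} and~\eqref{eq:easy} give an exponent of order~$\sqrt t$. For $r=\Theta(\sqrt{t\log t\log\log t})$ we have $L_{2,0}=\Theta(\log t)$, $L_{2,1}=\Theta(\log\log t)$ and $T(r)=\Theta(t)$. So the optimal exponent has order $\sqrt{t\log t\log\log t}$.
\end{example}

\subsubsection{The optimal exponent for all parameters}
When some~$\mu_j$ are extremely small, the worst case can change. Variables may then appear in blocks, and one block may be useful only in the presence of another. The next definition records all such possibilities in the Kim--Vu case $q=k$.
\begin{definition}[Scheme]
A \emph{scheme} consists of a non-empty rooted forest~$\cF$, integers $s_0\ge0$ and $s_v\ge1$ ($v\in\cF$) with sum at most~$k$, and integers $n_v\ge1$ ($v\in\cF$). A set~$J$ of nodes is \emph{closed} if it contains the children of each of its nodes. We write $\tp(J)$ for the set of nodes of~$J$ with no parent in~$J$, and $s(J)=s_0+\sum_{v\in J}s_v$. The scheme is \emph{$r$-feasible} if all $n_v\le r$ and every closed~$J$, including $\emptyset$ and~$\cF$, satisfies
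\begin{equation}\label{eq:scheme}
\mu_{s(J)}\cdot\prod_{v\in\tp(J)}n_v\cdot\exp\Bigl(\sum_{v\notin J}r/n_v\Bigr)\ge t .
\end{equation}
Let~$\Phi$ be the infimum of all~$r$ for which an $r$-feasible scheme exists.
\end{definition}
\noindent
Clearly $1\le\Phi<\infty$, and computing~$\Phi$ is an optimization problem in at most~$k+1$ numbers over boundedly many shapes. Our main result is as follows.
\begin{theorem}[Optimal upper tail inequality: all parameters]\label{thm:main}
Let $q=k$. For arbitrary $\mu_0,\ldots,\mu_k,t>0$, set $\Psi=\min\{\Psi_0,\;\Phi+\log(1+t/\mu_0)\}$. Then
\[
c\,e^{-C\Psi}\le\sup_{X\in\fX}\Pr(X\ge\E X+t)\le e^{-c\Psi}.
\]
The lower bound is attained by multiples of edge counts $e(\cH_p)$ of uniform hypergraphs.
\end{theorem}
\noindent
The variable behind a scheme is essentially a multiple of $\prod_{v\in\tp(\cF)}Z_v$, where~$Z_v$ is Poisson with mean proportional to the product of the~$Z_u$ over the children~$u$ of~$v$. Ordinary products of Poisson variables, which correspond to forests without edges, do not suffice.
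\begin{example}
Let $k=q=3$ and $(\mu_0,\mu_1,\mu_2,\mu_3)=(te^{-\sqrt t},\,e^{-t^2},\,\sqrt t/\log t,\,1)$, where~$t$ is large. Then $\Psi_0=\Theta(t\log t)$. For $r\le t\log t$, inequality~\eqref{eq:scheme} rules out $s(J)=1$. The remaining schemes with one node need $r\ge\frac12t\log t$. The only other one has $s_0=0$ and a root~$v$ with one child~$u$, where $s_u=2$ and $s_v=1$. Its constraints are $n_v\ge t$, $n_ue^{r/n_v}\ge\sqrt t\log t$ and $r/n_u+r/n_v\ge\sqrt t$. Hence $\Psi=\Theta(t\log\log t)$.
\end{example}
For $q<k$ we prove optimality only in the range of Theorem~\ref{thm:closed}, and the optimal exponent outside that range remains open. We do not track how the constants depend on~$k$, and we do not treat the vertex exposure setup of~\cite[Section~4]{W}.

\subsection{Glimpse of the proof strategy}
As in~\cite{W}, a probabilistic part defines a few good events, and a deterministic part sparsifies the hypergraph on these events. One good event says that all but $\E X+t/2$ of the sum comes from edges meeting a small vertex set. The other bounds a single weighted sum over all finite sequences of edges. It replaces the union bounds over vertices, and this makes the results dimension-free.

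If $X\ge\E X+t$, we then refine the excess edges repeatedly, keeping a constant fraction of their weight each time. A refinement shows either that one coordinate of the edges takes few values, or that one coordinate determines another. We prove that the process stops after boundedly many steps. Its final state satisfies a system of inequalities from which we can read off a scheme.

Several ingredients have precursors. Sums over sequences of edges underlie the moment method of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}, and grouping them by intersection pattern is the starting point of~\cite{SS}. Passing to a homogeneous partite subfamily is in the spirit of F\"uredi's delta-system lemma~\cite{Fu}. Our lower bounds develop the examples of~\cite{SS}.

\subsection{Guide to the paper}
Section~\ref{sec:prelim} contains the probabilistic tools, and Section~\ref{sec:core} the refinement argument. In Section~\ref{sec:upper} we deduce the upper bounds of Theorems~\ref{thm:easy}, \ref{thm:closed} and~\ref{thm:main}. The matching examples are constructed in Section~\ref{sec:lower}, and Corollary~\ref{cor:hyp} is proved in Section~\ref{sec:app}.

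\section{Probabilistic preliminaries}\label{sec:prelim}
In Sections~\ref{sec:prelim}--\ref{sec:upper} we fix $X\in\fX$, and set $\mu_j=\mu_q$ for $q<j\le k$. By~\eqref{eq:class} and independence, for all $S\subseteq W\subseteq V$ with $|S|\le k$ we have
\begin{equation}\label{eq:cond}
\E\Bigl(\sum_{f:\,f\cap W=S}Y_f\;\Big|\;\xi_W\Bigr)\le\mu_{|S|}.
\end{equation}
For $U\subseteq V$, let $X_U$ be the sum of the~$Y_f$ with $f\cap U=\emptyset$, and let $\deg_U(x)$ be the part of this sum with $x\in f$. Applying~\eqref{eq:cond} to one edge at a time gives
\begin{equation}\label{eq:stars}
\Var X\le\E\sum_{x}\deg_\emptyset(x)^2\le C\mu_0\nu,\qquad\qquad\E\sum_x\deg_\emptyset(x)^3\le C\mu_0\nu^2 .
\end{equation}

\subsection{Two standard tools}
The first tool is a form of the deletion lemma of Janson and Ruci\'nski~\cite{DL}.
\begin{lemma}[Deletion lemma]\label{lem:del}
Let $(Z_\alpha)$ be finitely many non-negative random variables, where~$Z_\alpha$ is a function of $\xi_{V_\alpha}$ and $|V_\alpha|\le s$. Suppose that $\sum_\alpha\E Z_\alpha\le z$, where $z>0$, and let $\theta>1$ and $r>0$. With probability at least $1-e^{-r}$ there is $U\subseteq V$ with $|U|\le sr/\log\theta$ and $\sum_{\alpha:V_\alpha\cap U=\emptyset}Z_\alpha\le\theta z$.
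\end{lemma}
\begin{proof}
Let $m=\lceil r/\log\theta\rceil$, and sum $Z_{\alpha_1}\cdots Z_{\alpha_m}$ over all sequences with pairwise disjoint~$V_{\alpha_i}$. This sum has expectation at most~$z^m$. If no suitable~$U$ exists, then choosing the~$\alpha_i$ one by one shows that it exceeds $(\theta z)^m$. Now apply Markov's inequality.
\end{proof}
The second tool is Talagrand's convex distance inequality~\cite[Theorem~4.1.1]{Tal}.
\begin{theorem}[Talagrand's inequality]\label{thm:tal}
Let~$\cA$ be an event of positive probability and $r>0$. With probability at least $1-e^{-r}/\Pr(\cA)$, the outcome $\omega=(\omega_x)_{x\in V}$ has the following property. For every $\alpha\in[0,\infty)^V$ there is $\omega'\in\cA$ with $\sum_{x:\omega_x\ne\omega'_x}\alpha_x\le2\sqrt r\,\|\alpha\|_2$.
\end{theorem}

\subsection{A deletion lemma for small deviations}
For $t\le\mu_0$, a direct application of Lemma~\ref{lem:del} needs about $r\mu_0/t$ vertices to bring the sum below $\E X+t/2$. In the sub-Gaussian range far fewer suffice.
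\begin{lemma}[Covering the excess]\label{lem:cover}
There is $\eta=\eta(k)\in(0,1)$ such that the following holds whenever $r,t>0$ and $t^2\ge r\mu_0\nu$. With probability at least $1-4e^{-\eta r}$ there is $U\subseteq V$ with
\[
|U|\le r/\log(e+\mu_0/t)\qquad\text{and}\qquad X_U\le\E X+t/2 .
\]
\end{lemma}
\begin{proof}
We may assume $\eta r\ge1$ and $\E X>0$. If $t\ge\mu_0$, apply Lemma~\ref{lem:del} to~$X$ with $z=\E X$, $\theta=3/2$ and $\eta r$ in place of~$r$. For small~$\eta$ it gives $|U|\le r/2$, which suffices.

Let $t<\mu_0$, and set $\theta=e+\mu_0/t\le4\mu_0/t$. Expand $\sum_x\deg_\emptyset(x)^a$ as a sum of products $Y_{f_1}\cdots Y_{f_a}$. We apply Lemma~\ref{lem:del} for $a=3$ with this~$\theta$, and for $a=2$ with~$e$ in place of~$\theta$. By~\eqref{eq:stars}, with probability at least $1-2e^{-\eta r}$ there are sets $U,U'$ with
\[
|U|\le\frac{3k\eta r}{\log\theta},\qquad\sum_x\deg_U(x)^3\le\frac{C\mu_0^2\nu^2}{t},\qquad|U'|\le2k\eta r,\qquad\sum_x\deg_{U'}(x)^2\le C\mu_0\nu .
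\]
H\"older's inequality gives
\[
X_U-X_{U'}\le\sum_{x\in U'}\deg_U(x)\le C(\eta r\mu_0\nu)^{2/3}t^{-1/3}\le C\eta^{2/3}t .
\]
The event $\cA=\{X\le\E X+2\sqrt{\Var X}\}$ has probability at least~$3/4$. We use Theorem~\ref{thm:tal} with $\alpha_x=\deg_{U'}(x)$, noting that~$Y_f$ is unchanged when $\omega$ and~$\omega'$ agree on~$f$. Outside a further event of probability $2e^{-\eta r}$, we obtain
\[
X_{U'}\le\E X+2\sqrt{\Var X}+C\sqrt{\eta r\mu_0\nu}\le\E X+C\sqrt\eta\,t .
\]
Choosing~$\eta$ small completes the proof.
\end{proof}

\section{Core ideas and arguments}\label{sec:core}
\subsection{Overview: states}
Fix $r\ge1$, $t>0$ and an outcome. An \emph{$h$-partite family} is a set~$G$ of $h$-tuples $g=(g_1,\ldots,g_h)$, each listing the vertices of an edge of~$\cH$, such that no vertex occurs in two different positions. Its \emph{weight} is $w(G)=\sum_{g\in G}Y_g$. Position~$j$ \emph{determines} position~$i$ if any two tuples of~$G$ that agree in position~$j$ also agree in position~$i$.
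\begin{definition}[State]
A \emph{state} consists of an $h$-partite family~$G$, a preorder~$\preceq$ on $[h]=\{1,\ldots,h\}$, and numbers $n_1,\ldots,n_h\in[1,r]\cup\{\infty\}$, such that
\begin{enumerate}
\item[(S1)] if $i\preceq j$, then position~$j$ determines position~$i$, and $n_i\le n_j$;
\item[(S2)] at most~$n_i$ distinct vertices occur in position~$i$;
\item[(S3)] $\min_in_i\le r/\log(e+\mu_0/t)$.
\end{enumerate}
\end{definition}
Positions with $i\preceq j\preceq i$ form a \emph{class}. A \emph{down-set} is a set of positions that contains every $i\preceq j$ whenever it contains~$j$. The set $F=\{i:n_i<\infty\}$ is a non-empty down-set. For a down-set $J\subseteq F$, let $M(J)$ contain one position from each maximal class of~$J$, and define
\[
N_J=\prod_{i\in M(J)}n_i,\qquad\sigma(J)=\log\frac{\mu_{|J|}N_J}{t},\qquad\ell(J)=\max\Bigl\{1,\;\max_{i\in[h]\setminus J}\frac r{n_i}\Bigr\}.
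\]
Here $N_J$ bounds the number of restrictions of tuples to~$J$, and $\sigma(J)$ measures by how much their expected extensions could exceed~$t$. We write $\sigma^+=\max\{\sigma,0\}$. A down-set $J\subseteq F$ is \emph{rich} if $\sigma(J)>\ell(J)$, and \emph{admissible} if no down-set properly contained in it is rich. By~(S3) the empty set is not rich.

For a down-set $K\subseteq F$, let $B(K)$ be the set of positions~$b$ for which there are incomparable $u,u'\in K$ with $b\preceq u$ and $b\preceq u'$. This is a down-set, and it is disjoint from~$M(K)$. For down-sets $J\subseteq K$ we set
\[
N_{J,K}=\prod_{i\in M(J)\setminus B(K)}n_i,\qquad\text{so that}\qquad N_{K,K}=N_K .
\]
The goal of this section is the following result.
\begin{theorem}[Large upper tails yield stable states]\label{thm:stable}
There are $c_*,c_0\in(0,1)$ and $C_2\ge1$, depending only on~$k$, with the following property. Suppose that $r,t>0$, $t^2\ge r\mu_0\nu$ and $\Pr(X\ge\E X+t)>e^{-c_*r}$. Then $r\ge1$, and for some outcome there is a state with $w(G)\ge c_0t$ such that
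\begin{equation}\label{eq:stable}
\log\frac{t}{\mu_{|J|}N_{J,K}}\le C_2\bigl(\ell(J)+\sigma^+(K)\bigr)
\end{equation}
for all down-sets $J\subseteq K\subseteq F$ with~$K$ admissible.
\end{theorem}
\noindent
We call a state with these properties \emph{stable}.

\subsection{Probabilistic estimate: a sum over all words}
A \emph{word} is a non-empty finite sequence $\mathbf g=(g^1,\ldots,g^m)$ of tuples from some $h$-partite family, with repetitions allowed. The \emph{type}~$I_a$ of~$g^a$ is the set of positions whose entry already appears in $g^1,\ldots,g^{a-1}$. Two words have the same \emph{pattern} if they differ by a renaming of the vertices.

We weight the patterns using a random procedure. Choose $h\in[k]$ uniformly. Write down $h$-tuples of abstract symbols one after another, and stop with probability~$1/2$ after each of them. Every tuple starts out with~$h$ unused symbols. Unless it is the first tuple, it is then modified by a uniformly random number in $\{0,\ldots,k\}$ of \emph{copying operations}, each of which has three steps:
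\begin{enumerate}
\item Choose uniformly one tuple~$g$ among the last (at most)~$k$ completed tuples, a position~$u$, and sets $P,P'\subseteq[h]$.
\item Consider the completed tuples that agree with~$g$ on~$P$. Choose uniformly one of the distinct symbols that they have in position~$u$.
\item Take the first of these tuples that has the chosen symbol in position~$u$, and copy its entries in the positions~$P'$ to the current tuple.
\end{enumerate}
Let $\kappa(\mathbf g)$ be the probability that the output has the pattern of~$\mathbf g$. Note that only step~2 involves an unbounded number of options. Define
\[
\Sigma=\sum_{\mathbf g}\kappa(\mathbf g)\prod_a\frac{Y_{g^a}}{k!\,\mu_{|I_a|}},\qquad\qquad\cE=\{\Sigma\le e^r\}.
\]
\begin{lemma}\label{lem:words}
We have $\Pr(\cE)\ge1-e^{-r}$.
\end{lemma}
\begin{proof}
Fix a pattern. Given $g^1,\ldots,g^{a-1}$, the edge listed by~$g^a$ must meet their vertex set in a prescribed set of size~$|I_a|$, and it has at most~$k!$ orderings. We apply~\eqref{eq:cond} to the last tuple, then to the previous one, and so on. This shows that the words with the given pattern contribute at most~$\kappa$ of that pattern to $\E\Sigma$. Hence $\E\Sigma\le1$, and Markov's inequality applies.
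\end{proof}

\subsection{Combinatorial sparsification: one refinement}
The next lemma says that a down-set with very negative~$\sigma$ forces more structure on~$G$. So does a position that lies below two maximal classes and is spread over many vertices. Set $\delta=1/(8k^3)$.
\begin{lemma}[Refinement lemma]\label{lem:step}
For every $c_0>0$ there is $C_1=C_1(k,c_0)\ge1$ such that the following holds on~$\cE$. Consider a state with $w(G)\ge c_0t$, an admissible down-set $J\subseteq F$, and $y\ge1$. If $y>1$, assume that some position~$b$ lies below two different elements of~$M(J)$ and satisfies:
\begin{equation}\label{eq:spread}
\parbox{0.8\textwidth}{for every $u\in J$ with $b\preceq u$, each vertex in position~$b$ occurs in~$G$ together with at most $n_u/y$ distinct vertices in position~$u$.}
\end{equation}
Suppose that $C_1\le\Lambda\le\log y-\sigma(J)-k\sigma^+(J)$. Then there are $v\in[h]\setminus J$ and $G'\subseteq G$ with $w(G')\ge\delta w(G)$ such that
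\begin{enumerate}
\item[(a)] at most $C_1r/\Lambda$ distinct vertices occur in position~$v$ of~$G'$, or
\item[(b)] some position $i\in M(J)$ determines position~$v$ in~$G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that neither conclusion holds. We construct so many words that $\Sigma>e^r$. Write $W=w(G)$ and $M=M(J)$. The words are built in $m=\lceil2^{k+3}r/\Lambda\rceil$ rounds, each of which appends $|M|+1$ tuples of~$G$.

\emph{The choices in one round.}
At the start of a round at most $(k+1)(m-1)\le C_1r/\Lambda$ tuples have been written, provided~$C_1$ is large. Let~$G_1$ consist of the tuples of~$G$ whose entries outside~$J$ are all unused. As~(a) fails, $w(G\setminus G_1)\le k\delta W\le W/8$. For a vertex~$x$ in position $i\in M$, set
\[
\beta(x)=\sum_{v\notin J}\max_z\,w\bigl(\{g\in G:\,g_i=x,\;g_v=z\}\bigr).
\]
As~(b) fails, the sum of $\beta(x)$ over the vertices in position~$i$ is at most $k\delta W$. Call~$x$ \emph{good} if the tuples of~$G_1$ containing it have weight at least $k\beta(x)+W/(4kn_i)$. The tuples of~$G_1$ with a vertex that is not good in some position of~$M$ have weight at most $k(k^2\delta W+W/(4k))=3W/8$. So the tuples $f\in G_1$ whose entries in~$M$ are all good have weight at least~$W/2$.

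Choose such an~$f$. For each $i\in M$ in turn, choose an \emph{auxiliary} tuple $g^{(i)}\in G_1$ with $g^{(i)}_i=f_i$. We require it to differ, in every position outside~$J$, from~$f$ and from the auxiliary tuples already chosen in this round. There are at most~$k$ tuples to avoid, so the possible choices have weight at least $W/(4kn_i)$. Append the auxiliary tuples, followed by~$f$. Summed over all choices of the round, the product of the weights is at least
\begin{equation}\label{eq:choices}
\frac W2\prod_{i\in M}\frac{W}{4kn_i}\ge\frac{c\,t^{|M|+1}}{N_J},
\end{equation}
where in this proof $c,C$ may also depend on~$c_0$.

\emph{The coefficient of a word.}
By~(S1) and the construction, every tuple has a type that is a down-set contained in~$J$, and each~$f$ has type exactly~$J$. An auxiliary tuple of type~$I$ can be produced by one copying operation for each $u\in M(I)$, using $P=\emptyset$ and $P'=\{i:i\preceq u\}$. Step~2 then has at most~$n_u$ options. Thus this tuple contributes a factor of at least $c/N_I$ to~$\kappa$, and a factor of at least $ce^{-\sigma(I)}/t$ to the coefficient of $\prod_aY_{g^a}$ in~$\Sigma$. The tuple~$f$ can be copied from the preceding~$|M|$ tuples using $P=[h]$, so it contributes a factor of at least $c/\mu_{|J|}$ to this coefficient.

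If $y>1$, then two auxiliary tuples of each round have the entry~$f_b$ in position~$b$. The type~$I$ of the later one therefore contains~$b$, and we pick $u\in M(I)$ with $b\preceq u$. In the operation for~$u$ we may take~$g$ to be the earlier of the two tuples and $P=\{b\}$. By~\eqref{eq:spread}, step~2 then has at most $n_u/y$ options, which gains a factor~$y$ per round.

Next we bound the sum of $\sigma(I)$ over all auxiliary tuples of a word. Those of type~$J$ contribute at most $km\sigma^+(J)$. A tuple of type $I\subsetneq J$ has an unused vertex in every position outside~$I$. So there are at most $\min_{i\notin I}n_i=r/\ell(I)$ tuples of this type, where the equality uses $J\subseteq F$. Since~$J$ is admissible we have $\sigma(I)\le\ell(I)$. Hence all types $I\subsetneq J$ together contribute at most~$2^kr$.

Different choices give different words. Combining the above estimates with~\eqref{eq:choices}, we obtain
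\[
\log\Sigma\ge m\bigl(\log y-\sigma(J)-k\sigma^+(J)-C\bigr)-2^kr-\log k\ge m\Lambda/2-2^kr-\log k>r
\]
for large~$C_1$. This contradicts~$\cE$.
\end{proof}

\subsection{Iterating the refinement}
Each use of Lemma~\ref{lem:step} loses a constant fraction of the weight, so it is essential that we need it only a bounded number of times.
\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Cantelli's inequality and~\eqref{eq:stars}, we have $\Pr(X\ge\E X+t)\le1/(1+cr)$. So, if~$c_*$ is small enough, our hypothesis forces $r\ge1$ and $\Pr(X\ge\E X+t)>5e^{-\eta r}$. By Lemmas~\ref{lem:cover} and~\ref{lem:words} we can fix an outcome in~$\cE$ for which $X\ge\E X+t$ and the set~$U$ of Lemma~\ref{lem:cover} exists.

The edges meeting~$U$ have weight at least~$t/2$. Keep those of the heaviest size~$h$, assign each vertex to a uniformly random position in~$[h]$, and apply the pigeonhole principle. This gives an $h$-partite family of weight at least~$ct$ in which one position uses only vertices of~$U$. We give that position the number $r/\log(e+\mu_0/t)$, give all others the number~$\infty$, and let~$\preceq$ be equality. This is our initial state.

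\emph{Moves.}
Let $C_3\ge1$, and let $C_2\ge2C_3$ be sufficiently large. We change the state by moves of two kinds. Each move also replaces~$G$ by a subfamily that has at least a $\delta/(2k)$ fraction of the weight and for which (S1) and~(S2) hold.
\begin{itemize}
\item A \emph{relation move} adds a new relation to~$\preceq$, takes the transitive closure, and replaces each~$n_i$ by $\min_{j\succeq i}n_j$.
\item A \emph{lowering move} has a label $(j,I,v)$ with $0\le j\le k$, $I\subseteq F$ and $v\in[h]$. Its \emph{value}
\[
\Lambda=\log\frac{t}{\mu_j\prod_{i\in I}n_i}
\]
must exceed $C_2\max\{1,r/n_v\}$. It replaces~$n_i$ by $\min\{n_i,C_3r/\Lambda\}$ for all $i\preceq v$.
\end{itemize}

\emph{The number of moves is bounded.}
There are at most~$k^2$ relation moves. Consider a run of consecutive lowering moves, and suppose that two of them have the same label $(j,I,v)$, with values~$\Lambda$ and, later,~$\Lambda'$. After the first we have $r/n_v\ge\Lambda/C_3$, so $\Lambda'>2\Lambda$. Hence $\prod_{i\in I}n_i$ has dropped by a factor of at least $e^{\Lambda'/2}$ in the meantime. Since $n_i\le r$ on~$I$, some~$n_i$ was lowered to at most $re^{-\Lambda'/(2k)}$. The move responsible has value at least $e^{\Lambda'/(2k)}>\Lambda'$, as $\Lambda'>C_2$ is large. So between any two moves with the same label there is a move whose value exceeds both.

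It follows that in any stretch of the run, the label of a move of largest value occurs only once. Splitting at this move and using induction, a run with~$a$ different labels has fewer than~$2^a$ moves. Thus the total number of moves is bounded in terms of~$k$ alone, independently of~$C_2$ and~$C_3$. We can therefore fix $c_0=c_0(k)$ such that $w(G)\ge2kc_0t$ after any sequence of moves. We then take~$C_1$ from Lemma~\ref{lem:step}, set $C_3=8kC_1$, and finally choose~$C_2$.

\emph{A state that is not stable admits a move.}
Suppose that~\eqref{eq:stable} fails for some $J\subseteq K$. Let~$\Lambda$ be its left-hand side, and set $y=e^{\Lambda/(4k)}$ and $Q=M(J)\cap B(K)$. For $b\in Q$, call a vertex in position~$b$ \emph{popular} if, for some $u\in K$ with $b\preceq u$, it occurs together with more than $n_u/y$ distinct vertices in position~$u$. Since~$u$ determines~$b$, position~$b$ has at most~$ky$ popular vertices. There are two cases.

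First suppose that the tuples whose entries in~$Q$ are all popular carry at least half of the weight. Restrict to them, and temporarily replace~$n_i$ by $\min\{n_i,ky\}$ for all~$i$ lying below an element of~$Q$. This can only decrease~$\sigma$ and increase~$\ell$, so~$J$ remains admissible. Moreover, now $\sigma(J)\le-\Lambda+k\log(ky)\le-\Lambda/2$. We apply Lemma~\ref{lem:step} to~$J$, with~$1$ in place of~$y$ and $\Lambda/(8k)$ in place of~$\Lambda$. Afterwards we restore the previous numbers~$n_i$.

Otherwise there is $b\in Q$ for which the tuples with an unpopular entry in position~$b$ carry at least a $1/(2k)$ fraction of the weight. Restrict to them. Choose incomparable $u,u'\in K$ above~$b$. They lie strictly above~$b$, and hence outside~$J$. Let $J'\subseteq K$ be the down-set generated by $J\cup\{u,u'\}$. Then~$J'$ is admissible, the classes of $u$ and~$u'$ are maximal in it, and~\eqref{eq:spread} holds for~$J'$. Either $J'=K$, or $\sigma(J')\le\ell(J')\le\ell(J)$. In both cases $\sigma^+(J')\le\Lambda/C_2$, so that
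\[
\log y-\sigma(J')-k\sigma^+(J')\ge\Lambda/(8k).
\]
We apply Lemma~\ref{lem:step} to~$J'$, with this~$y$ and with $\Lambda/(8k)$ in place of~$\Lambda$.

In either case we obtain a position $v\notin J$. Conclusion~(b) gives a relation move, since~$v$ lies outside the down-set to which the lemma was applied. Conclusion~(a) gives a lowering move with label $(|J|,M(J)\setminus B(K),v)$ and value~$\Lambda$, since $\Lambda>C_2\ell(J)\ge C_2\max\{1,r/n_v\}$. Hence the process ends in a stable state.
\end{proof}

\section{Corollaries: upper tail inequalities}\label{sec:upper}
\subsection{Two consequences of stability}
We first remove the term $\sigma^+(K)$ from~\eqref{eq:stable}. If it is large, then~$K$ has room to spare, and we can afford to shrink all the~$n_i$.
\begin{lemma}[Rescaling]\label{lem:rescale}
Suppose that $t\ge\nu$, and consider a stable state. Let~$K$ be a minimal rich down-set, or $K=F$ if there is no rich down-set. Then there are $\rho\le Cr$ and integers $1\le m_i\le\rho$ $(i\in K)$, with~$m_i$ a non-decreasing function of~$n_i$, such that every down-set $J\subseteq K$ satisfies
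\begin{equation}\label{eq:rescale}
t\le\mu_{|J|}\cdot\prod_{i\in M(J)\setminus B(K)}m_i\cdot\exp\Bigl(\max_{i\in K\setminus J}\rho/m_i\Bigr),
\end{equation}
where the maximum is zero for $J=K$.
\end{lemma}
\begin{proof}
The down-set~$K$ is non-empty and admissible. Set $z=\max\{1,\sigma(K)\}$. Since $\mu_{|K|}\le t$ and $N_K\le r^k$, we have $z\le kr$. We claim that
\[
\ell(K)\le z\qquad\text{and}\qquad\sigma(K)\ge z-2C_2-1 .
\]
This is clear if~$K$ is rich. Otherwise $K=F$ and $\ell(K)=z=1$, and the claim follows from~\eqref{eq:stable} with $J=K$.

Choose $C_4\ge1$ such that $C_4e^{z-2C_2-1}\ge z^k$ for all $z\ge1$, and let $m_i=\lceil C_4n_i/z\rceil$. Then $\prod_{i\in M(K)}m_i\ge C_4z^{-k}N_K$, which gives~\eqref{eq:rescale} for $J=K$. For $J\subsetneq K$, let $v\in K\setminus J$ minimize~$n_v$. Then $\ell(J)\le z+r/n_v$, and~\eqref{eq:stable} yields
\[
\log\frac{t}{\mu_{|J|}\prod_{i\in M(J)\setminus B(K)}m_i}\le k\log z+C_2(2z+r/n_v)\le C(z+r/n_v).
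\]
Finally, every $i\in K$ satisfies $m_i(z+r/n_i)\le(C_4n_i/z+1)(z+r/n_i)\le Cr$. So $\rho=Cr$ works for large~$C$.
\end{proof}
For the explicit bounds we only need one chain of down-sets. Here we use the second condition of~\eqref{eq:class}.
\begin{lemma}[Chains]\label{lem:chain}
Suppose that $t\ge\nu$ and that there is a stable state. Then there are $\rho\le Cr$, integers $0=i_0<\cdots<i_d=j\le q$ with $d\ge1$, and reals $1\le m_1\le\cdots\le m_d\le\rho$ such that
\begin{equation}\label{eq:chain}
t\le\mu_jm_1\cdots m_d\qquad\text{and}\qquad t\le\mu_{i_{a-1}}m_1\cdots m_{a-1}e^{\rho/m_a}\quad\text{for }1\le a\le d .
\end{equation}
\end{lemma}
\begin{proof}
If $|F|<q$, or if some rich down-set has size less than~$q$, then we can take $|K|<q$ in Lemma~\ref{lem:rescale}. List the classes of~$K$ in order of non-decreasing~$n_i$, compatibly with~$\preceq$. The initial segments of this list are down-sets, and~\eqref{eq:rescale} for these down-sets implies~\eqref{eq:chain}.

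Otherwise, list the classes of~$F$ in the same way. Let $n^{(a)}$ be the number of the $a$-th class, let~$J_a$ be the union of the first~$a$ classes, and let~$d$ be minimal with $|J_d|\ge q$. For $a\le d$ the down-set $J_{a-1}$ is admissible and not rich, and $\ell(J_{a-1})=r/n^{(a)}$. So~\eqref{eq:stable} with $J=K=J_{a-1}$ gives
\[
t\le\mu_{|J_{a-1}|}\,n^{(1)}\cdots n^{(a-1)}\exp\bigl(2C_2r/n^{(a)}\bigr).
\]
The tuples of~$G$ have at most $n^{(1)}\cdots n^{(d)}$ different restrictions to~$J_d$. By~\eqref{eq:class}, each restriction accounts for weight at most~$\mu_q$. Hence $c_0t\le\mu_qn^{(1)}\cdots n^{(d)}$. Now take $m_a=n^{(a)}/c_0$, $\rho=2C_2r/c_0$, $i_a=|J_a|$ for $a<d$, and $i_d=q$.
\end{proof}

\subsection{Proofs of the upper bounds}
We use the elementary bounds $\varphi(x)\le x\log(1+x)\le x^2$. Markov's inequality gives
\begin{equation}\label{eq:markov}
\Pr(X\ge\E X+t)\le\exp\bigl(-\log(1+t/\mu_0)\bigr),
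\end{equation}
which is at most $e^{-\Psi_0}$ when $t\le\nu$. For Theorems~\ref{thm:easy} and~\ref{thm:main} we may thus assume $t>\nu$. Then every $r\le\Psi_0$ satisfies the hypothesis $t^2\ge r\mu_0\nu$ of Theorem~\ref{thm:stable}.

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
Let~$\Xi$ be the minimum in~\eqref{eq:easy}. We claim that~\eqref{eq:chain} implies $\rho\ge\Xi/2$. Write $m=m_d$. If $d=1$, then $m\ge t/\nu$ and $\rho/m\ge\max\{1,\log(t/\mu_0)\}$, so that
\[
\rho\ge\frac{t}{2\nu}\log(1+t/\mu_0)\ge\Psi_0/2 .
\]
If $d\ge2$, then $i=i_{d-1}$ satisfies $1\le i<j$. From $t\le\mu_jm^j$ and $t\le\mu_im^ie^{\rho/m}$ we get $m\ge\lambda_j$ and $\rho/m\ge\max\{1,\log(\lambda_i/m)\}$. Since $x\log(e+\lambda_i/x)$ increases with~$x$, it follows that
\[
\rho\ge\tfrac12m\log(e+\lambda_i/m)\ge\tfrac12\lambda_j\log(e+\lambda_i/\lambda_j).
\]
This proves the claim. For $r=c\,\Xi$ with small~$c$, Lemma~\ref{lem:chain} now shows that no stable state exists. By Theorem~\ref{thm:stable}, the probability in~\eqref{eq:easy} is at most $e^{-c_*r}$.
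\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:closed}]
The hypothesis gives $L_{j,i}\le Cr^{1/q}$, and so
\begin{equation}\label{eq:Tlow}
T(r)\ge c\,\mu_jr^{j-1}\qquad\text{for }1\le j\le q .
\end{equation}
Let $t=A\,T(r)$ with~$A$ large, so that $t\ge\nu$ and $t^2\ge(r/c_*)\mu_0\nu$. Suppose that $\Pr(X\ge\E X+t)>e^{-r}$. We apply Theorem~\ref{thm:stable} and Lemma~\ref{lem:chain} with $r/c_*$ in place of~$r$, and obtain~\eqref{eq:chain}. Increasing~$\rho$ if necessary, we have $r\le\rho\le Cr$. It suffices to deduce $t\le C\,T(r)$ with~$C$ independent of~$A$, which is a contradiction for large~$A$.

If $d<j$, then $t\le\mu_j\rho^{j-1}\le C\,T(r)$ by~\eqref{eq:Tlow}. If $d=j$, then $i_a=a$ for all~$a$. Set $\ell_a=\rho/m_a$, so that $\ell_1\ge\cdots\ge\ell_j\ge1$, and set $y=\mu_jm_1\cdots m_j/t\ge1$. For $h<j$, the second inequality of~\eqref{eq:chain} with $a=h+1$ gives
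\[
\frac{\mu_jr^{j-h}}{\mu_h}\le y\,\ell_{h+1}\cdots\ell_j\,e^{\ell_{h+1}}\le y\,e^{(k+1)\ell_{h+1}} .
\]
Hence $L_{j,i}\le C(1+\log y)\ell_{i+1}$ for all $i<j$, and therefore
\[
t=\frac{\mu_j\rho^j}{y\,\ell_1\cdots\ell_j}\le\frac{C(1+\log y)^j}{y}\cdot\frac{\mu_jr^j}{L_{j,0}\cdots L_{j,j-1}}\le C\,T(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We claim that a stable state yields a $\rho$-feasible scheme with $\rho\le Cr$. Take $K$, $\rho$ and $(m_i)$ from Lemma~\ref{lem:rescale}, and set $B=B(K)$. The nodes are the classes in $K\setminus B$, of which there is at least one. The classes of~$K$ strictly above a node lie outside~$B$ and form a chain, by the definition of~$B$. We declare the least of them, if there is one, to be the parent of that node. Let $s_0=|B|$, let~$s_v$ be the size of the class~$v$, and let~$n_v$ be the common value of~$m_i$ on~$v$.

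If~$J$ is a closed set of nodes, then the union of~$B$ with the classes in~$J$ is a down-set of size~$s(J)$. Its maximal classes outside~$B$ are exactly $\tp(J)$. So~\eqref{eq:rescale} implies~\eqref{eq:scheme} with~$\rho$ in place of~$r$, as claimed.

For $r=c\min\{\Psi_0,\Phi\}$ with small~$c$ there is thus no stable state, and Theorem~\ref{thm:stable} gives $\Pr(X\ge\E X+t)\le e^{-c_*r}$. Together with~\eqref{eq:markov} and $\Psi\le\min\{\Psi_0,\Phi\}+\log(1+t/\mu_0)$, this completes the proof.
\end{proof}

\section{Lower bound constructions}\label{sec:lower}
In the two constructions below we have $q=k$ and $X=a\cdot e(\cH_p)$, where~$p$ is sufficiently small in terms of all other parameters. Together they prove the lower bound in Theorem~\ref{thm:main}.
\begin{lemma}[Disjoint edges]\label{lem:poisson}
There is $X\in\fX$ with $\Pr(X\ge\E X+t)\ge c\,e^{-16\Psi_0}$.
\end{lemma}
\begin{proof}
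Choose $j\ge1$ with $\mu_j=\nu$. Set $a=\min\{\nu,t\}$, $\theta=\mu_0/a$ and $s=t/a\ge1$, so that $\Psi_0=\theta\varphi(s/\theta)$. Let~$\cH$ consist of $\lfloor\theta p^{-j}\rfloor$ disjoint edges of size~$j$. Then $\E X\le\mu_0$. A non-empty subset~$S$ of an edge has conditional expectation at most $ap^{j-|S|}$ in~\eqref{eq:class}, so $X\in\fX$ for small~$p$.

As $p\to0$, the variable $e(\cH_p)$ converges to $\Po(\theta)$ in total variation. It therefore suffices to bound $\Pr(\Po(\theta)\ge\theta+s)$ from below. There are at least $(s+\sqrt\theta)/2$ integers~$n$ in $[\theta+s,\theta+2s+\sqrt\theta]$. Each of them satisfies $\sqrt n\le2(s+\sqrt\theta)$ and
\[
\theta\varphi(n/\theta-1)\le\theta\varphi(4s/\theta)+\theta\varphi(2/\sqrt\theta)\le16\Psi_0+2 .
\]
Stirling's formula gives $\Pr(\Po(\theta)=n)\ge e^{-\theta\varphi(n/\theta-1)}/(e\sqrt n)$, and summing over these~$n$ completes the proof.
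\end{proof}

\begin{lemma}[Realizing a scheme]\label{lem:forest}
If there is an $r$-feasible scheme, then there is $X\in\fX$ with $\Pr(X\ge\E X+t)\ge\frac12(1+t/\mu_0)^{-1}e^{-5kr}$.
\end{lemma}
\begin{proof}
Define
\[
a=\frac{t}{\prod_{v\in\tp(\cF)}n_v},\qquad\theta_v=\frac{n_ve^{-r/n_v}}{\prod_{u\text{ child of }v}n_u},\qquad\theta_0=\min\{1,\mu_0/t\}.
\]
For every closed set~$J$, a telescoping product and~\eqref{eq:scheme} give
\begin{equation}\label{eq:tele}
a\prod_{v\notin J}\theta_v=\frac{t\exp\bigl(-\sum_{v\notin J}r/n_v\bigr)}{\prod_{v\in\tp(J)}n_v}\le\mu_{s(J)} .
\end{equation}
Let $M_v=\lfloor\theta_vp^{-s_v}\rfloor$. Let $M_0=\lfloor\theta_0p^{-s_0}\rfloor$ if $s_0\ge1$, and $M_0=1$ otherwise. The hypergraph~$\cH$ has one edge for each $z=(z_0,(z_v)_{v\in\cF})\in[M_0]\times\prod_v[M_v]$. This edge is the union of a \emph{base block} of size~$s_0$, indexed by~$z_0$, and one \emph{$v$-block} of size~$s_v$ for each node~$v$. The $v$-block is indexed by~$z_0$ and the coordinates of~$z$ at~$v$ and its descendants. Blocks that belong to different nodes or have different indices are disjoint, and they are disjoint from the base blocks.

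We first check that $X\in\fX$. By~\eqref{eq:tele} with $J=\emptyset$ and the choice of~$\theta_0$, we have $\E X\le\min\{\mu_0,t\}$. Let~$S$ be a non-empty subset of an edge, and let~$J$ be the smallest closed set containing all nodes whose blocks meet~$S$. Then~$S$ determines $z_0$ and $(z_v)_{v\in J}$, so it lies in $\prod_{v\notin J}M_v$ edges. By~\eqref{eq:tele}, its conditional expectation in~\eqref{eq:class} is at most $\mu_{s(J)}p^{s(J)-|S|}$. This is at most $\mu_{|S|}$: either $|S|=s(J)$, or $|S|<s(J)$ and~$p$ is small.

For small~$p$, some base block is present with probability at least~$\theta_0/2$. Fix its index~$z_0$. Let~$Z_v$ count the $v$-blocks with this~$z_0$ that are present together with the corresponding blocks of all descendants of~$v$. We expose the nodes from the leaves upwards. Given the earlier blocks, $Z_v$ is binomial with $M_v\prod_{u\text{ child of }v}Z_u$ trials and success probability~$p^{s_v}$. If $Z_u\ge n_u$ for all children~$u$, then it dominates a variable that converges to $\Po(n_ve^{-r/n_v})$ as $p\to0$. Since $n_v\le r$, we have
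\[
\Pr\bigl(\Po(n_ve^{-r/n_v})=2n_v\bigr)\ge e^{-n_v}\bigl(e^{-r/n_v}/2\bigr)^{2n_v}>e^{-5r}.
\]
So, with probability at least $\theta_0e^{-5kr}/2$, we have $Z_v\ge2n_v$ for all nodes~$v$. In that case $X\ge a\prod_{v\in\tp(\cF)}Z_v\ge2t\ge\E X+t$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:closed}]
Decreasing~$k$ to~$q$ only shrinks the class~$\fX$. By Theorem~\ref{thm:main} it thus suffices to show that $\Psi\le Cr$ for $k=q$ and $t=A\,T(r)$. If $T(r)=\sqrt{r\mu_0\nu}$, then $t\ge\nu$ gives $\Psi_0\le t^2/(\mu_0\nu)=A^2r$.

Otherwise $t=A\mu_jr^j/(L_{j,0}\cdots L_{j,j-1})$ for some~$j$. Take the scheme with $s_0=0$ and isolated nodes $0,\ldots,j-1$, with $s_i=1$ and $n_i=\lceil Ar/L_{j,i}\rceil$. Since $1\le L_{j,i}\le Cr$, there is $\rho\le Cr$ with $\rho/n_i\ge L_{j,i}+\log A$ for all~$i$. We check~\eqref{eq:scheme} with~$\rho$ in place of~$r$. It clearly holds for $J=\cF$. If $|J|=h<j$, then some node $i\le h$ lies outside~$J$, and $e^{\rho/n_i}\ge A\mu_jr^{j-h}/\mu_h$. As $\prod_{v\in J}n_v\ge r^h/(L_{j,0}\cdots L_{j,j-1})$, inequality~\eqref{eq:scheme} follows. Hence $\Phi\le Cr$. Finally, $\log(1+t/\mu_0)\le L_{j,0}+\log A\le Cr$.
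\end{proof}

\section{Applications: random induced subhypergraphs}\label{sec:app}
Let~$\xi_x$ indicate that the vertex~$x$ is selected, and let $Y_f=\prod_{x\in f}\xi_x$. Then $X=e(\cH_p)$ satisfies~\eqref{eq:class} with $\mu_0=\mu$, $\mu_q=D$ and any $\mu_j\ge\Delta_j(\cH)p^{k-j}$ for $1\le j<q$. It remains to evaluate the exponent of Theorem~\ref{thm:easy}. Implicit constants below depend on the parameters listed in Corollary~\ref{cor:hyp}.
\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
For~(a), take $\mu_j=D\pi\max\{\mu^{1-j/q},1\}$ for $1\le j<q$, and $t=\eps\mu$. If $\mu\le1$, then $\Psi_0$ and all~$\lambda_j$ are $\Omega(\mu)$. If $\mu>1$, then
\[
\Psi_0=\Omega\bigl(\min\{\mu,\mu^{1/q}/\pi\}\bigr),\qquad\lambda_q=\Theta(\mu^{1/q}),\qquad\lambda_j=\Omega(\mu^{1/q}\pi^{-1/q})\quad\text{for }j<q .
\]
In both cases~\eqref{eq:easy} gives the claim.

For~(b), take $\mu_j=DN^{q-j}p^{k-j}$ for $1\le j<q$, and note that $\mu=\Theta(N^qp^k)$. Write $\eps=t/\mu$, $\alpha=(k/q-1)/2>0$ and $\Psi'=\varphi(\eps)\mu/(1+N^{q-1}p^{k-1})$. Since $\nu=O(1+N^{q-1}p^{k-1})$, we have $\Psi_0=\Omega(\Psi')$. Furthermore,
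\[
\lambda_q=\Theta(t^{1/q})=\Theta(Np^{1+2\alpha}\eps^{1/q}),\qquad\lambda_j=\Theta(Np\,\eps^{1/j})\quad\text{for }j<q .
\]
If $\eps\ge p^\alpha$, then $\lambda_j=\Omega(p^{-\alpha}\lambda_q)$ for all $j<q$. So every term of the inner minimum in~\eqref{eq:easy} is $\Omega(\lambda_q\log(e/p))$. If $\eps<p^\alpha$, then $\Psi'=O(\eps^2Np)$, and hence $\lambda_j=\Omega(p^{-\alpha}\Psi')$ for all $j<q$. The terms with $j<q$ are then $\Omega(\Psi')$. For the terms with $j=q$, either $\lambda_q\ge\Psi'$, or $\lambda_i/\lambda_q=\Omega(p^{-\alpha})$ for all $i<q$. This proves~(b).
\end{proof}
To recover~\eqref{eq:W} from~(a), take $\pi=p^{1/q}$ and enlarge~$D$. To recover it from~(b), note that for fixed~$\eps$ we have $\Psi'=\Omega(\min\{\mu,Np\})$ and $Np=\Omega(\mu^{1/q}\log(e/p))$. Part~(b) applies to all the examples of~\cite{W}, including arithmetic progressions and Schur triples ($q=2$), additive quadruples ($q=3$) and $(r,s)$-sums ($q=r+s-1$).

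\end{document}
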